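\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\sds}{\mathrm{sds}}
\newcommand{\maxsds}{\mathrm{maxsds}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf On the size of the smallest defining set of a $(0,1)$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A {\sf defining set} of a $(0,1)$-matrix $M$ is a set of entries
which, together with the row and column sums, determines $M$. Let
$\sds(M)$ be the least size of such a set. We prove that over the
$n\times n$ matrices with all line sums $k\le n/2$,
$$\max\sds(M)=kn-\Theta\Big(\frac{kn}{n-2k+\sqrt n}\Big),$$
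and that the implied constant is $2+o(1)$ when $k$ and
$(n-2k)/\sqrt n$ tend to infinity. Almost all these matrices satisfy
the same formula. The earlier estimates, due to Cavenagh and Ramadurai
and to Bodkin, Liebenau and Wanless, had error $n^{7/4}$ or more and
required $k$ to be linear in $n$. For arbitrary row and column sums, we
show that the maximum is half the Hamming diameter of the class, up to
an error $O(n^{3/2})$.
\end{abstract}
{\sc Keywords:} Defining sets; $(0,1)$-matrices; Random regular
bipartite graphs.

\section{Introduction}

A {\sf line} of a matrix is a row or a column. A {\sf class} $\A$ is
the set, assumed nonempty, of all $m\times n$ $(0,1)$-matrices with
given line sums. We always take $m\le n$. The {\sf diameter}
$\diam(\A)$ is the largest number of cells in which two members of
$\A$ differ. The class of $n\times n$ matrices with every line sum equal
to $k$ is written $\Lambda_n^k$. Since zeros and ones may be exchanged,
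we assume $1\le k\le n/2$.

A set $D$ of cells is a {\sf defining set} of $M\in\A$ if no other
member of $\A$ agrees with $M$ on $D$. We write $\sds(M)$ for the least
size of a defining set, and $\maxsds(\A)$ for the largest value of
$\sds(M)$ in $\A$. A statement holds for {\sf almost all} matrices if its
probability under the uniform distribution on the class tends to $1$ as
$n\to\infty$. The number $k$ may depend on $n$.

The cells containing ones form a defining set, so
$\maxsds(\Lambda_n^k)\le kn$. The problem is to find how much can
always be saved. For $k=n/2$ a power of two, Cavenagh and
Ramadurai~\cite{CR} constructed a matrix in which the saving is
$O(n^{7/4})$. Bodkin, Liebenau and Wanless~\cite{BLW} proved that the
saving is $O(n^{7/4+\varepsilon})$ for almost all matrices in classes
that are nearly square, nearly regular, and of density bounded away from
zero. The true order of the saving was not determined, and sparse or
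irregular classes were not covered.

Section 2 constructs small defining sets. Section 3 estimates the
number of staircases, which are defined below, and Section 4 uses this
estimate to prove matching lower bounds. Together they give
$$\maxsds(\Lambda_n^k)=kn-\Theta\Big(\frac{kn}{n-2k+\sqrt n}\Big)$$
for all $k$, and
$$\maxsds(\Lambda_n^k)=kn-(2+o(1))\frac{kn}{n-2k}$$
when $k\to\infty$ and $(n-2k)/\sqrt n\to\infty$. Both formulas also hold
for $\sds(M)$ for almost all $M\in\Lambda_n^k$. For every class we obtain
$$\tfrac12\diam(\A)-O(n^{3/2})\le\maxsds(\A)\le\tfrac12\diam(\A).$$

We identify a set of cells with its indicator matrix. A set $F$ is a
{\sf staircase} if all the lines can be put in one linear order so that
$(i,j)\in F$ exactly when row $i$ precedes column $j$. Equivalently, the
rows of $F$, regarded as sets of columns, are nested. Deleting all the
cells of a line leaves a staircase. The following description of defining
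sets is from~\cite{CR}; see also~\cite{Cav}.

\begin{lemma}\label{stair}
A set $D$ is a defining set of $M$ if and only if $M$ agrees with some
staircase outside $D$.
\end{lemma}
\begin{proof}
For each $(i,j)\notin D$, draw an arc from row $i$ to column $j$ if
$M_{ij}=1$, and the opposite arc otherwise. Changing the entries along a
directed cycle preserves the line sums. Conversely, if another member of
the class agrees with $M$ on $D$, then the cells where it differs from
$M$ form a digraph with equal indegree and outdegree at every vertex, and
this contains a directed cycle. Thus $D$ is defining exactly when the
digraph is acyclic, that is, when the lines can be ordered with all arcs
pointing forward.
\end{proof}

Hence $\sds(M)$ is the Hamming distance from $M$ to the nearest
staircase. Define the {\sf gain} of a set $F$ by
$\gamma(F)=\sum_{(i,j)\in F}(2M_{ij}-1)$, and let $g(M)$ be the largest
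gain of a staircase. Then
\begin{equation}\label{gain}
\sds(M)=kn-g(M)\qquad(M\in\Lambda_n^k).
\end{equation}
We put $\lambda=k/n$ and $\delta=1-2\lambda$, so that
$kn/(n-2k)=k/\delta$. For matrices, $\ip WY=\sum W_{ij}Y_{ij}$ and
$\|W\|^2=\ip WW$.

Two standard estimates are needed repeatedly. One is
$\binom ab\le(ea/b)^b$. The other says that if
$\E e^{\theta X}\le e^{\sigma^2\theta^2/2}$ for all real $\theta$, then
\begin{equation}\label{tail}
\Pr(X\ge u)\le e^{-u^2/(2\sigma^2)}\qquad(u>0).
\end{equation}

\section{The upper bound}

We build staircases from random birth times. Ghandehari, Hatami and
Mahmoodian~\cite{GHM} assigned birth times to the entries of a Latin
square to bound its smallest critical set. Here they are assigned to
lines.

Arrange $k$ terms $+1$ and $n-k$ terms $-1$ in a uniformly random order,
and let $S_0=0,S_1,\ldots,S_n$ be the partial sums. Put
$$w_K=\E\max_{0\le t\le K}S_t,\qquad w=w(n,k)=w_n .$$

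\begin{lemma}\label{walk}
We have $w\ge k/(16(n-2k+\sqrt n))$. If $\delta>0$, then
$$\frac\lambda\delta\Big(1-\frac1{k\delta^2}\Big)\le w\le\frac\lambda\delta,$$
and $w-w_K\le(2/\delta)e^{-\delta^2K/2}$ whenever $\delta^{-2}\le K\le n$.
\end{lemma}
\begin{proof}
By the reflection principle, $w=\sum_{a\ge1}p_a$, where
$$p_a=\Pr(\max_t S_t\ge a)=\binom n{k-a}\Big/\binom nk
=\prod_{i=0}^{a-1}\frac{k-i}{n-k+1+i}.$$
Let $\rho=k/(n-k)$. Since $n-k\ge k$, the product gives
$\rho^a(1-a^2/k)\le p_a\le\rho^a$. For $\delta>0$ we have
$\sum\rho^a=\lambda/\delta$ and
$\sum a^2\rho^a=\lambda(1-\lambda)/\delta^3$. This proves the displayed
bounds.

Next, $\rho\ge1-2\delta$, so $p_a\ge1/2$ for
$a\le x:=\min(1/(8\delta),\sqrt k/2)$. Also $p_1\ge\lambda$. If
$\lambda\le1/4$, the first assertion follows from $w\ge\lambda$.
Otherwise it follows from $w\ge x/4\ge1/(32(\delta+n^{-1/2}))$.

Kac's formula~\cite{Kac} for exchangeable increments states that
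$w_K=\sum_{t=1}^K\E\max(S_t,0)/t$. Hoeffding's bound for sampling without
replacement~\cite{Hoe} gives $\E e^{\delta S_t}\le e^{-\delta^2t/2}$. As
$\max(y,0)\le e^{\delta y}/\delta$, we get
$$w-w_K\le\frac1{\delta K}\sum_{t>K}e^{-\delta^2t/2}
\le\frac{2e^{-\delta^2K/2}}{\delta^3K},$$
which proves the last assertion.
\end{proof}

In asymptotic arguments we treat $k\le n^{0.55}$ and $k>n^{0.55}$
separately, as we may by passing to subsequences. When $k>n^{0.55}$ and
$\nu:=\delta^2n\to\infty$, we use the parameters
\begin{equation}\label{par}
L=(\ln\nu)^2,\qquad h=\Big\lceil\frac1{\delta^2L}\Big\rceil,\qquad
T=\Big\lceil\frac L{\delta^2h}\Big\rceil,\qquad K=Th.
\end{equation}
For large $n$ they satisfy
\begin{equation}\label{par2}
\frac L{\delta^2}\le K\le\frac{2L}{\delta^2}=o(n),\qquad T\le L^2+1,\qquad
\ln\frac{en}K\le1+\sqrt L .
\end{equation}
Moreover $\lambda\ge\nu^{-0.45}/4$, because either $\lambda\ge1/4$ or
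$\nu>n/4$. Consequently
\begin{equation}\label{small}
\frac{L^2}{\delta^3}\le\frac{L^2}{\sqrt\nu}\cdot\frac n\delta=o\Big(\frac k\delta\Big).
\end{equation}

\begin{theorem}\label{upper}
Every $M\in\Lambda_n^k$ satisfies
$$\sds(M)\le kn-n\,w(n,k)\le kn-\frac{kn}{16(n-2k+\sqrt n)}.$$
If $k\to\infty$ and $(n-2k)/\sqrt n\to\infty$, then, uniformly in $M$,
$$\sds(M)\le kn-(2-o(1))\frac{kn}{n-2k}.$$
\end{theorem}
\begin{proof}
Give the lines independent uniform birth times in $[0,1]$, and sort the
rows and the columns by these times. In each column take an initial
segment of largest gain. The union of the segments is a staircase with
expected gain $nw$. By~(\ref{gain}) and Lemma~\ref{walk}, this proves the
first statement.

For the second, take the whole $K\times K$ block in the first $K$ rows and
columns. In each later column add the best initial segment of length at
most $K$, and do the same in each later row. The result is a staircase.
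The row order and the column order are independent, so taking
expectations gives
$$g(M)\ge2(n-K)w_K-\delta K^2 .$$
If $k\le n^{0.55}$, choose $K=1$. Then $w_1=\lambda$, and the right side is
$2k-1=(2-o(1))k/\delta$. Otherwise use~(\ref{par}). Now
$k\delta^2=\lambda\nu\to\infty$ and $e^{-L/2}=o(\lambda)$, so
Lemma~\ref{walk} gives $w_K=(1-o(1))\lambda/\delta$. Finally,
$\delta K^2=o(k/\delta)$ by~(\ref{par2}) and~(\ref{small}).
\end{proof}

For $k=n/2$ we have $w=2^{n-1}/\binom n{n/2}-1/2$, so in this case
$$\sds(M)\le\frac{n^2}2-\sqrt{\frac\pi8}\,n^{3/2}+\frac n2.$$

For a general class, the order of the lines comes from linear
programming duality.

\begin{theorem}\label{diamupper}
If $M$ belongs to the class $\A$, then $\sds(M)\le\frac12\diam(\A)$.
\end{theorem}
\begin{proof}
Let $\mu$ be the maximum of $\sum\min(z_{ij},1-z_{ij})$ over the matrices
$Z\in[0,1]^{m\times n}$ having the line sums of $\A$. The number
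$\min(z,1-z)$ is the largest value of $(y-y')/2$ subject to $y+y'=2z$ and
$y,y'\in[0,1]$. In these variables we have a network flow problem with
integer supplies and capacities. Hence some optimal $Z$ has entries in
$\{0,\frac12,1\}$.

The $2\mu$ cells where $z_{ij}=\frac12$ form a bipartite graph on the rows
and columns, and all its degrees are even. Split it into cycles, and
replace the entries along each cycle alternately by $0$ and $1$. This
choice and the opposite one give two members of $\A$ at distance $2\mu$.
Thus $\mu\le\frac12\diam(\A)$.

Apply linear programming duality to the constraints on the line sums.
There are real numbers $a_i,b_j$ such that, with $t_{ij}=a_i-b_j$,
$$\mu=\sum_{i,j}\ \max_{0\le z\le1}\big(\min(z,1-z)+t_{ij}(z-M_{ij})\big).$$
Taking $z=M_{ij}$ and $z=\frac12$ shows that the $(i,j)$ term is at least
\begin{equation}\label{term}
\max\big(0,\ \tfrac12+t_{ij}(\tfrac12-M_{ij})\big).
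\end{equation}
Let $\theta$ be uniform in $[-1,1]$. The set
$F=\{(i,j):t_{ij}>\theta\}$ is a staircase, and the probability that it
differs from $M$ at $(i,j)$ is at most~(\ref{term}). So its expected
distance from $M$ is at most $\mu$.
\end{proof}

\section{Number of staircases}

A union bound over all staircases loses a logarithmic factor. We avoid
this by counting them up to a given Hamming error. Let $v(F)$ be the larger
of the number of nonempty rows and the number of nonempty columns of $F$.

\begin{lemma}\label{net}
Fix $v$ rows, $v$ columns, and positive integers $s$ and $b$. To every
staircase $F$ with $s$ cells in this $v\times v$ block one can assign a set
$F_b\subseteq F$ with $|F\setminus F_b|\le2vb$, so that the number of
distinct sets $F_b$ is at most
\begin{equation}\label{count}
2v\Big(e\Big(2+\frac s{vb}\Big)\Big)^{2v}.
\end{equation}
\end{lemma}
\begin{proof}
Take an order of the $2v$ lines which represents $F$. Cut it into
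consecutive intervals $I_1,\ldots,I_p$, ending an interval as soon as it
has at least $b$ rows and at least $b$ columns. The last interval may be
incomplete. Let $F_b$ consist of the cells whose row is in an earlier
interval than their column. Every interval has at most $b$ rows or at most
$b$ columns. Therefore $|F\setminus F_b|\le b\sum|I_t|=2vb$.

Label the columns in $I_t$ by $t-1$, and the rows in $I_t$ by $p-t$. Such a
column contains at least $(t-1)b$ cells of $F$, and such a row at least
$(p-t-1)b$. So the column labels sum to at most $s/b$, and the row labels
to at most $s/b+v$. Each of the two labellings has at most
$\binom{2v+\lfloor s/b\rfloor}v$ possibilities. Together with $p\le2v$
they determine $F_b$.
\end{proof}

The next proof uses chaining~\cite{Dud}.

\begin{theorem}\label{chain}
There is an absolute constant $C$ with the following property. Let $Y$ be a
random real $n\times n$ matrix such that
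\begin{equation}\label{subg}
\E e^{\ip WY}\le e^{\|W\|^2/2}\quad\mbox{for every real matrix $W$.}
\end{equation}
Then, with probability at least $1-1/n$, every nonempty staircase $F$ satisfies
$$|\ip FY|\le C\sqrt{|F|\,v(F)\ln\frac{en}{v(F)}}.$$
\end{theorem}
\begin{proof}
Fix a $v\times v$ block and an integer $s$ with $v\le s\le v^2$, and
consider the staircases of size $s$ in the block. Put $H=v\ln(en/v)$. This
is increasing in $v$ on $[1,n]$, so $H\ge\max(v,\ln(en))$.

Let $2^q$ be the largest power of two not exceeding $s/v$. For
$0\le\ell\le q$ let $F^{(\ell)}$ be the set $F_b$ of Lemma~\ref{net} with
$b=2^{q-\ell}$. Put $F^{(-1)}=\emptyset$ and $F^{(q+1)}=F$. By
Lemma~\ref{stair}, a staircase is determined by its line sums. So there are
at most $\binom{v+s}v^2$ choices of $F$, which is within the
bound~(\ref{count}) for $b=1/2$. Since $s/(v2^{q-\ell})<2^{\ell+1}$, each
$F^{(\ell)}$ has at most $e^{6v(\ell+1)}$ possible values.

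For $0\le\ell\le q+1$, the matrix $W_\ell=F^{(\ell)}-F^{(\ell-1)}$ thus has
at most $e^{12(\ell+1)H}$ possible values, and
$\|W_\ell\|^2\le6\cdot2^{-\ell}s$. By~(\ref{tail}), each value satisfies
$$|\ip{W_\ell}Y|\le\sqrt{240(\ell+1)2^{-\ell}sH}$$
except with probability $2e^{-20(\ell+1)H}$. All these inequalities
therefore hold except with probability $4e^{-8H}$. Summing them over $\ell$
gives $|\ip FY|\le C\sqrt{sH}$.

There are at most $e^{2H}$ blocks for each $v$, and at most $n^3$ pairs
$(v,s)$. The total probability of failure is at most $4n^3(en)^{-6}<1/n$.
\end{proof}

\section{The lower bound}

We first check~(\ref{subg}) for a random regular matrix. We resample two
rows at a time, an operation used by Cook~\cite{Cook} to study the
discrepancy of random regular digraphs.

\begin{lemma}\label{shuffle}
Let $M$ be uniform in a class whose row sums are all equal. The column sums
may be arbitrary. Then $Y=M-\E M$ satisfies~{\rm(\ref{subg})}.
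\end{lemma}
\begin{proof}
Put $\psi(W)=\ln\E e^{\ip WY}-\|W\|^2/2$. Let $W'$ be obtained from $W$ by
replacing rows $i$ and $i'$ by their average, and put
$d_j=(W_{ij}-W_{i'j})/2$. Then $\|W\|^2-\|W'\|^2=2\sum_jd_j^2$.

Condition on all other rows of $M$. This fixes $\ip{W'}Y$, and also the set
$J$ of columns where rows $i$ and $i'$ differ. Row $i$ has its ones on a
uniformly random half of $J$. We may generate this half by pairing the
elements of $J$ at random and choosing one element from each pair
independently. Since the rows of $\E M$ are equal, $\ip{W-W'}Y$ is then a
sum of independent terms $\pm(d_j-d_{j'})$, one for each pair. Its
exponential has mean
$$\prod\cosh(d_j-d_{j'})\le\exp\Big(\sum_jd_j^2\Big).$$
It follows that $\psi(W)\le\psi(W')$.

Repeat the operation, always averaging two rows at the largest distance.
Each step multiplies the sum of squared distances to the mean row by at most
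$1-1/(2m)$. So the matrices converge to a matrix $\overline W$ with equal
rows. The columns of $Y$ sum to zero, whence $\ip{\overline W}Y=0$ and
$\psi(W)\le\psi(\overline W)\le0$.
\end{proof}

\begin{lemma}\label{arm}
Let $M$ be uniform in $\Lambda_n^k$. Fix disjoint sets $B_1,\ldots,B_T$ of
rows, with $K$ rows in all, and put
$$f_j=\max_{0\le t\le T}\gamma\big((B_1\cup\cdots\cup B_t)\times\{j\}\big).$$
Then $\Pr(\sum_jf_j\ge nw+u)\le e^{-u^2/(8nK)}$ for $u>0$.
\end{lemma}
\begin{proof}
Number the rows so that those of $B_1,\ldots,B_T$ come first, in this order.
Each column is a uniform arrangement of $k$ ones and $n-k$ zeros. Let
$f_{ij}$ be the expectation of $f_j$ given the first $i$ entries of column
$j$ alone. Thus $f_{0j}\le w$ and $f_{Kj}=f_j$. We can write
$$f_{ij}-f_{i-1,j}=\Delta_{ij}(M_{ij}-p_{ij}),\qquad
p_{ij}=\frac{k-\sum_{r<i}M_{rj}}{n-i+1}.$$
Here $\Delta_{ij}$ is the difference between the values of $f_{ij}$ for
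$M_{ij}=1$ and for $M_{ij}=0$, and is taken to be $0$ if only one of these is
possible. It depends only on the earlier rows. The two continuations of the
column can be coupled so that they differ by exchanging a one and a zero.
Hence $|\Delta_{ij}|\le2$.

Given the first $i-1$ rows, the others form a uniform member of a class with
equal row sums. By symmetry among these rows, the conditional mean of
$M_{ij}$ is $p_{ij}$. Lemma~\ref{shuffle} bounds the conditional mean of
$\exp(\theta\sum_j\Delta_{ij}(M_{ij}-p_{ij}))$ by $e^{2n\theta^2}$. Applying
this for $i=K,\ldots,1$ gives
$\E\exp(\theta\sum_j(f_j-f_{0j}))\le e^{2nK\theta^2}$. Now use~(\ref{tail}).
\end{proof}

We shall split a staircase $F$ as follows. Sort its rows and its columns by
decreasing length. Given an integer $K$, call a line {\sf short} if it has at
most $K$ cells of $F$, and {\sf long} otherwise. Let $F_{\rm c}$ and
$F_{\rm r}$ be the sets of cells of $F$ in short columns and in short rows.
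Put $F_{\rm s}=F_{\rm c}\cap F_{\rm r}$ and
$F_{\rm l}=F\setminus(F_{\rm c}\cup F_{\rm r})$. All four are staircases, and
\begin{equation}\label{split}
\gamma(F)=\gamma(F_{\rm c})+\gamma(F_{\rm r})-\gamma(F_{\rm s})+\gamma(F_{\rm l}).
\end{equation}
The set $F_{\rm c}$ lies in the first $K$ rows, and $F_{\rm r}$ in the first
$K$ columns, so $v(F_{\rm s})\le K$. If $(K+1,K+1)\notin F$, then also
$v(F_{\rm l})\le K$. Otherwise the first $K+1$ rows and columns are long, and
every long line has more than $K$ cells in $F_{\rm l}$. Therefore
\begin{equation}\label{core}
v(F_{\rm l})>K\quad\mbox{implies}\quad|F_{\rm l}|\ge K\,v(F_{\rm l}).
\end{equation}

\begin{lemma}\label{sparse}
If $k\le n^{0.55}$, then almost all $M\in\Lambda_n^k$ satisfy
$g(M)\le2k+O(k^{3/4})$.
\end{lemma}
\begin{proof}
Let $N_t$ be the number of ways to complete a given first two rows which have
$t$ common ones. We claim that $N_t\le N_{t-1}$ for $1\le t\le k$. In the two
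rows, replace a column $(1,1)$ and a column $(0,0)$ by $(1,0)$ and $(0,1)$.
Fix the other $n-2$ columns of a completion, and let $2u$ be the number of
rows which still need exactly one $1$. The two columns can be filled in
$\binom{2u-2}{u-2}$ ways before the replacement, and in $\binom{2u-2}{u-1}$
ways after it. This proves the claim.

So the number of common ones of two rows is stochastically at most the size
of the intersection of two independent random $k$-sets. Put
$a=\max(100,\lceil k^{1/4}\rceil)$. The probability that some two parallel
lines have at least $a$ common ones is at most
$$n^2\binom ka\Big(\frac kn\Big)^a\le n^2\big(en^{-0.0375}\big)^a=o(1).$$
Assume that there are no such lines.

Choose a staircase $F$ of largest gain, and subject to this of least size.
Each of its nonempty lines has more ones than zeros, and so has length less
than $2k$. If $\ell\ge20a$, at most four rows have length in $[\ell,2\ell)$.
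Indeed, the ones of five such rows would occupy more than
$5\ell/2-10a\ge2\ell$ of the first $2\ell$ columns. The same holds for
columns. Taking $K=\lceil20a+4\log_2(2k)\rceil$, we conclude that
$v(F_{\rm l})\le K$. The last two terms of~(\ref{split}) are then at most
$K^2$ each.

A short column with exactly one $1$ in $F$ has length one, so this $1$ is in
the first row. There are at most $k$ such columns. A short column with
$x\ge2$ ones in $F$ has gain at most $x(x-1)$. Counting pairs among the first
$K$ rows bounds the total gain of these columns by $aK^2$. Thus
$\gamma(F_{\rm c})\le k+aK^2$, and likewise for $F_{\rm r}$. Altogether
$g(M)\le2k+2(a+1)K^2=2k+O(k^{3/4})$.
\end{proof}

\begin{theorem}\label{lower}
If $k\to\infty$ and $(n-2k)/\sqrt n\to\infty$, then almost all
$M\in\Lambda_n^k$ satisfy
$$\sds(M)\ge kn-(2+o(1))\frac{kn}{n-2k}.$$
There is an absolute constant $C'$ such that, for arbitrary $k\le n/2$, almost
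all $M\in\Lambda_n^k$ satisfy
$$\sds(M)\ge kn-\frac{C'kn}{n-2k+\sqrt n}.$$
\end{theorem}
\begin{proof}
Put $Y=M-\E M$, so that $\gamma(F)=2\ip FY-\delta|F|$. By
Lemma~\ref{shuffle} and Theorem~\ref{chain}, we may assume that
\begin{equation}\label{unif}
\big|\gamma(F)+\delta|F|\big|\le2C\sqrt{|F|\,v\ln(en/v)}
\end{equation}
for every nonempty staircase $F$ and every real $v$ with $v(F)\le v\le n$.

Consider the first statement. Lemma~\ref{sparse} proves it for
$k\le n^{0.55}$, so let $k>n^{0.55}$ and use the parameters~(\ref{par}). The
number of sequences $B_1,\ldots,B_T$ of disjoint sets of $h$ rows is at most
$$\binom nKT^K\le e^{2K\sqrt L}$$
for large $n$. Apply Lemma~\ref{arm} with $u=K\sqrt{nL}$. Its failure
probability is at most $e^{-KL/8}$, and $u=o(k/\delta)$ by~(\ref{par2})
and~(\ref{small}). Also $nw\le k/\delta$. Hence, for almost all $M$, every such
sequence satisfies
\begin{equation}\label{arms}
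\sum_jf_j\le(1+o(1))k/\delta.
\end{equation}
We assume this for $M$ and for its transpose. Let $F$ be any staircase. We
bound the terms of~(\ref{split}) in turn.

By~(\ref{unif}), (\ref{par2}) and~(\ref{small}), a staircase $G$ with
$v(G)\le K$ has
$$|\gamma(G)|\le\delta K^2+2CK^{3/2}\sqrt{\ln(en/K)}=O(L^2/\delta^3)=o(k/\delta).$$
This applies to $F_{\rm s}$, and to $F_{\rm l}$ if $v(F_{\rm l})\le K$. If
$v(F_{\rm l})>K$, then~(\ref{core}) and~(\ref{unif}) give, for large $n$,
$$\gamma(F_{\rm l})\le|F_{\rm l}|\Big(2C\sqrt{\frac{\ln(en/K)}K}-\delta\Big)
\le\delta|F_{\rm l}|\Big(2C\sqrt{\frac{1+\sqrt L}L}-1\Big)<0 .$$

To bound $\gamma(F_{\rm c})$, divide the first $K$ rows into consecutive groups
$B_1,\ldots,B_T$ of size $h$, and round the length of each short column down to
a multiple of $h$. The cells retained have gain at most $\sum_jf_j$, which is
bounded by~(\ref{arms}). If $h=1$, no cell is removed. Suppose $h\ge2$. Then
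$\delta^2<1/L$, so $\lambda\to1/2$ and $h\le2/(\delta^2L)$. The cells removed
from $B_t$ form a staircase $R_t$. If it meets $n_t$ columns, then
$\sum n_t\le n$. Put $v_t=\max(n_t,n/T)$. Since $h\le n/T$, we have
$v(R_t)\le v_t$ and $|R_t|\le hv_t$. By~(\ref{unif}),
$$\sum_t\gamma(R_t)\le2C\sqrt{h\ln(eT)}\sum_tv_t\le4Cn\sqrt{h\ln(eT)}
=O\Big(\frac n\delta\sqrt{\frac{\ln L}L}\Big),$$
which is $o(k/\delta)$. Thus $\gamma(F_{\rm c})\le(1+o(1))k/\delta$, and the
same holds for $F_{\rm r}$. Now~(\ref{split}) gives $g(M)\le(2+o(1))k/\delta$,
as required.

For the second statement, suppose first that $\lambda\ge1/4$. Taking $v=n$
in~(\ref{unif}) gives
$$\gamma(F)\le2C\sqrt{n|F|}-\delta|F|\le\min(2Cn^{3/2},\,C^2n/\delta),$$
which suffices. If $\lambda<1/4$, we need $g(M)=O(k)$. This follows from
Lemma~\ref{sparse} when $k\le n^{0.55}$, and from the first statement otherwise.
\end{proof}

\begin{corollary}\label{all}
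For all $m\le n$, the maximum of $\sds(M)$ over all $m\times n$
$(0,1)$-matrices is $mn/2-\Theta(n\sqrt m)$.
\end{corollary}
\begin{proof}
Order the rows at random, and take the best initial segment of each column. A
column with $c\le m/2$ ones differs from this segment in $c-w(m,c)$ cells on
average, where $w(m,0)=0$. This is $m/2-\Omega(\sqrt m)$. Indeed, the claim is
immediate if $m-2c\ge\sqrt m/2$, and otherwise $c\ge m/4$ and Lemma~\ref{walk}
applies. A column with $c>m/2$ is treated by reversing and complementing it.
This proves the upper bound.

For the lower bound we may assume $m\ge2$. Theorem~\ref{lower} gives
$M_0\in\Lambda_m^{\lfloor m/2\rfloor}$ with $\sds(M_0)\ge m^2/2-O(m^{3/2})$.
Place $\lceil n/m\rceil$ copies of $M_0$ side by side. A staircase restricts to
a staircase in each copy, so the resulting matrix has no defining set smaller
than $\lceil n/m\rceil\sds(M_0)$. Now delete the surplus columns. Each deletion
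lowers $\sds$ by at most $m/2$, because a staircase can be extended by either a
full or an empty column.
\end{proof}

We finish with arbitrary line sums.

\begin{theorem}\label{diamlower}
Every class satisfies $\maxsds(\A)\ge\frac12\diam(\A)-O(n^{3/2})$.
\end{theorem}
\begin{proof}
Let $Z$ be the average of two members of $\A$ at distance $\diam(\A)$. The
cells where $z_{ij}=\frac12$ form a bipartite graph with even degrees. Remove
edge-disjoint $4$-cycles from it until none is left. By the
K\H{o}v\'ari--S\'os--Tur\'an bound~\cite{KST}, at most $n^{3/2}+n$ edges remain.
Split these into cycles as well.

Round $Z$ alternately to $0$ and $1$ along every cycle. On the $4$-cycles
choose between the two roundings independently and uniformly, and on the other
cycles choose arbitrarily. The result $M$ lies in $\A$. Write $M=Z+Y+R$, where
$Y$ is supported on the $4$-cycles and $R$ on the other cycles. A $4$-cycle with
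weights $W_1,\ldots,W_4$ contributes to $\E e^{\ip WY}$ the factor
$$\cosh\frac{W_1-W_2+W_3-W_4}2\le\exp\frac{W_1^2+\cdots+W_4^2}2 .$$
So $Y$, padded with zero rows, satisfies~(\ref{subg}). By Theorem~\ref{chain},
some outcome has $|\ip FY|\le Cn^{3/2}$ for all staircases $F$. The matrices $M$
and $Z$ have the same total sum. Hence the distance from $M$ to $F$ equals
$$\sum_{i,j}|z_{ij}-F_{ij}|-2\ip F{Y+R}\ge\tfrac12\diam(\A)-(2C+1)n^{3/2}-n.$$
\end{proof}

For typical members of a general class we use the following results of
Barvinok~\cite{Bar}. Suppose that some matrix with entries strictly between $0$
and $1$ has the line sums of $\A$. Let $Z$ be the {\sf maximum entropy matrix},
which maximizes $-\sum(z_{ij}\ln z_{ij}+(1-z_{ij})\ln(1-z_{ij}))$ under these
line sums. Then $z_{ij}=\xi_i\eta_j/(1+\xi_i\eta_j)$ for some positive numbers
$\xi_i,\eta_j$. A random $(0,1)$-matrix $X$ with independent entries and mean $Z$
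lies in $\A$ with probability at least $(mn)^{-O(m+n)}$. Conditioned on this
event, it is uniform in $\A$.

\begin{theorem}\label{typical}
Under this assumption, almost all $M\in\A$ satisfy
$$\sds(M)=\sum_{i,j}\min(z_{ij},1-z_{ij})+O\big(n^{3/2}\sqrt{\ln n}\big).$$
\end{theorem}
\begin{proof}
The distance from $X$ to a fixed staircase $F$ has mean $\sum|z_{ij}-F_{ij}|$.
By Hoeffding's inequality~\cite{Hoe}, it deviates from this by more than $u$ with
probability at most $2e^{-2u^2/n^2}$. There are at most $(2n)!$ staircases. If $u$
is a large constant multiple of $n^{3/2}\sqrt{\ln n}$, the probability of any such
deviation tends to zero, even conditioned on $X\in\A$. The least of the means is
$\sum\min(z_{ij},1-z_{ij})$, and it is attained by the staircase
$\{(i,j):\xi_i\eta_j>1\}$.
\end{proof}

By Theorems~\ref{upper} and~\ref{lower},
$\maxsds(\Lambda_{2k}^k)=2k^2-\Theta(k^{3/2})$ for all $k$, where~\cite{CR} had
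the lower bound $2k^2-O(k^{7/4})$ for powers of two. This also shows that the
error in Theorem~\ref{diamlower} has the best possible order. At a fixed density
$\lambda<1/2$, the error $O(n^{7/4+\varepsilon})$ of~\cite{BLW} is replaced in
$\Lambda_n^k$ by the asymptotically exact term $2\lambda n/(1-2\lambda)$.
Corollary~\ref{all} sharpens their estimate for the maximum over all matrices and
removes the restriction on the shape.

The exponent $3/2$ at density $1/2$ is the bipartite counterpart of the theorems
of Spencer~\cite{Spe} and Fernandez de la Vega~\cite{Veg} on acyclic subgraphs of
tournaments. In that case a saving of order $n^{3/2}$ also follows from
Lemma~\ref{stair} and the work of Berger and Shor~\cite{BS}. When
$n-2k=O(\sqrt n)$, our results determine the order of the saving but not its
leading constant.

\end{document}
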